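\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\restriction}
\newcommand{\p}{\mathcal{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Pred}{Pred}

\title{Forcing square without cardinal arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show in ZFC that for every regular $\kappa>\omega_1$, some $\kappa^+$-c.c.\ poset keeps $\kappa$ regular and forces $\square_\kappa$. For $\kappa=\omega_1$, such a poset exists exactly when there is a thin stationary set. In many cases where $\kappa^{<\kappa}>\kappa$, we can preserve all cofinalities. We give applications to generic large cardinals.
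\end{abstract}

\maketitle

\section{Introduction}

Jensen's principle $\square_\kappa$ \cite{jensen} asks for a sequence $\la C_\alpha:\alpha\in\lim(\kappa^+)\ra$ in which each $C_\alpha$ is a club in $\alpha$ of ordertype at most $\kappa$, and $C_\beta=C_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of $C_\alpha$. Jensen showed that its weak form $\square^*_\kappa$ is equivalent to the existence of a special $\kappa^+$-Aronszajn tree.

Extending a result of Shelah and Stanley about $\omega_1$, Eskew \cite{eskew} proved that when $\kappa^{<\kappa}=\kappa$, one can add $\square_\kappa$ by a $\kappa$-strategically closed poset that is \emph{absolutely $\kappa^+$-c.c.} By this we mean that it is $\kappa^+$-c.c.\ in every outer model where $\kappa$ and $\kappa^+$ are still regular. Such posets preserve many generic large cardinal properties of $\kappa^+$.

It is natural to ask whether the assumption $\kappa^{<\kappa}=\kappa$ can be dropped. Some closure has to be given up, since an atomless $\kappa$-strategically closed poset has antichains of size $2^\rho$ for all $\rho<\kappa$. We show that the chain condition and the preservation of $\kappa$ need no assumption at all, except at $\omega_1$. A set $T\subseteq\p_\kappa(\kappa^+)$ is \emph{thin} if $|\{x\cap\gamma:x\in T\}|\leq\kappa$ for every $\gamma<\kappa^+$.

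\begin{theorem}\label{main}
Let $\kappa$ be regular and uncountable. If $\kappa=\omega_1$, assume that $\p_{\omega_1}(\omega_2)$ has a thin stationary subset. Then there is an absolutely $\kappa^+$-c.c.\ poset that keeps $\kappa$ regular and forces $\square_\kappa$.

Moreover, given a regular $\theta<\kappa$ such that $|\alpha|^{<\theta}<\kappa$ for all $\alpha<\kappa$, the poset can be taken to be $\theta$-strategically closed and to preserve every regular cardinal outside the interval $(\theta,\kappa)$.
\end{theorem}

Thus all cofinalities are preserved when $\kappa=\theta^+$ and $\theta^{<\theta}=\theta$, whatever the value of $2^\theta$. For example, CH alone yields a cofinality-preserving $\omega_3$-c.c.\ poset for $\square_{\omega_2}$, even if $\omega_3$ has the tree property. The hypothesis at $\omega_1$ is optimal:

\begin{theorem}\label{omega1}
The following are equivalent.
\begin{enumerate}[(1)]
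\item $\p_{\omega_1}(\omega_2)$ has a thin stationary subset.
\item Some $\omega_1$-preserving $\omega_2$-c.c.\ poset forces $\square_{\omega_1}$.
\item Some $\omega_1$-preserving $\omega_2$-c.c.\ poset forces $\square^*_{\omega_1}$.
\end{enumerate}
\end{theorem}

Friedman and Krueger \cite{fk} showed that (1) fails under Martin's Maximum, and that its failure is equiconsistent with a Mahlo cardinal. So $\omega_1$ is the only regular uncountable cardinal at which the conclusion of Theorem~\ref{main} can fail.

A second forcing preserves all cofinalities even when the GCH fails at several cardinals below $\kappa$. Here $I[\mu^+]$ is Shelah's approachability ideal.

\begin{theorem}\label{second}
Suppose $\theta^{<\theta}=\theta$ is infinite, $\kappa=\theta^{+n}$ where $0<n<\omega$, and $\square^*_\kappa$ holds. Suppose that for each cardinal $\mu\in(\theta,\kappa)$, some stationary subset of $\mu^+\cap\cof(\mu)$ is in $I[\mu^+]$. Then there is a cofinality-preserving, absolutely $\kappa^+$-c.c.\ poset that adds no ${<}\theta$-sequences and forces $\square_\mu$ for all cardinals $\mu\in(\theta,\kappa]$.
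\end{theorem}

With $\theta=\omega$, this applies to each $\omega_n$ and puts no restriction on the continuum function. The assumption on $I[\mu^+]$ is a weak consequence of $\square^*_\mu$. We have not been able to decide whether, for every regular $\kappa>\omega_1$, ZFC alone provides a poset as in Theorem~\ref{main} that preserves all cofinalities.

Dolinar and D\v{z}amonja \cite{dd}, Krueger \cite{krueger}, and Neeman \cite{neeman} have forced $\square_{\omega_1}$ using finite conditions. Krueger's poset is $\omega_2$-c.c., and it is built in the framework of \cite{adequate}, which assumes a thin stationary set and $2^{\omega_1}=\omega_2$. The implication from (1) to (2) in Theorem~\ref{omega1} is therefore close to his result. The implication from (3) to (1) adapts the fact from \cite{fk} that $\square^*_{\omega_1}$ implies (1). At higher cardinals, Hayut, Rinot, and You \cite{hry} add $\square_\kappa$ with $\kappa^+$-Suslin trees, using guessing principles that imply $2^\kappa=\kappa^+$.

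Our conditions are a variant of Eskew's. We keep only a few of them, and use Cohen generics to show that what is left is distributive. This use of Cohen forcing goes back to Abraham \cite{abraham}. The new difficulty is that the chain condition requires control over \emph{every} initial segment of the conditions built in the distributivity argument.

\begin{corollary}\label{glc}
Each of the following statements is preserved by the posets constructed for Theorems~\ref{main} and~\ref{second}.
\begin{enumerate}[(a)]
\item $\kappa^+$ carries a $\kappa^+$-complete, $\kappa^{++}$-saturated ideal.
\item $[\lambda]^{<\kappa^+}$ carries a normal, fine, $\kappa^+$-complete, $\lambda^+$-saturated ideal, where $\lambda>\kappa$.
\item $(\lambda_1,\lambda_0)\twoheadrightarrow(\kappa^+,\kappa)$, where $\kappa^+\leq\lambda_0<\lambda_1$.
\end{enumerate}
\end{corollary}

\section{Conditions and predictions}

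Throughout, $\kappa$ is regular and uncountable, and $\chi$ is a large regular cardinal. Fix surjections $e_\alpha:\kappa\to\alpha$ for $0<\alpha<\kappa^+$.

Let $\bbQ$ consist of all $p=\la c^p_\alpha:\alpha\in d^p\ra$ such that:
\begin{enumerate}[(C1)]
\item $0\in d^p\in[\kappa^+]^{<\kappa}$, and $d^p$ contains all its limit points. Its maximum is denoted $\tp(p)$.
\item The \emph{ladder} $c^p_\alpha$ is a subset of $d^p\cap\alpha$ that is closed in $\alpha$, and every member of $d^p\cap\alpha$ is $\leq$ some member of $c^p_\alpha$.
\item If $\beta<\alpha$ is a limit point of $c^p_\alpha$, then $c^p_\beta=c^p_\alpha\cap\beta$.
\end{enumerate}
Put $q\leq p$ when $d^q\supseteq d^p$ and $c^q_\alpha$ end-extends $c^p_\alpha$ for all $\alpha\in d^p$. Note that the ladder at a limit point of $d^p$ can never change. Let $p|\gamma$ be the restriction of $p$ to $d^p\cap(\gamma+1)$.

Suppose that in some outer model with the same $\kappa$ and $\kappa^+$, the set $G\subseteq\bbQ$ is directed and $\bigcup_{p\in G}d^p=\kappa^+$. Then the sets $C_\alpha=\bigcup\{c^p_\alpha:p\in G,\ \alpha\in d^p\}$, for limit $\alpha$, form a $\square_\kappa$-sequence. Indeed, $C_\alpha$ is unbounded in $\alpha$ by (C2), and each of its proper initial segments is an initial segment of some $c^p_\alpha$.

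We use three ways of building conditions. First, a \emph{stem} of $p$ is a subset of $d^p$ that is either finite or of the form $c^p_\beta\cup y$, where $y$ is finite and $\beta=\min y$ is a limit point of $d^p$. By (C3), if $\gamma<\alpha\in d^p$, then $c^p_\alpha\cap(\gamma+1)$ is a stem of $p|\gamma$. Given $\alpha>\tp(p)$, we may \emph{raise $p$ to $\alpha$} by adding $\alpha$ to the domain, with any stem containing $\tp(p)$ as its ladder. The default stem is $\{\tp(p)\}$.

Second, suppose $q\leq p|\gamma$ and $\tp(q)<\alpha=\min(d^p\setminus(\gamma+1))$. Let $q\oplus p$ consist of $q$ and the part of $p$ above $\gamma$, with $\tp(q)$ put into the ladder at $\alpha$. This is a common extension of $p$ and $q$.

Third, we may take limits.

\begin{lemma}\label{limit}
Let $\la p_\xi:\xi<\lambda\ra$ be a descending sequence in $\bbQ$ with a common top, where $\lambda<\kappa$ is a limit ordinal. It has a canonical lower bound, its \emph{limit}, whose domain is the closure of $d=\bigcup_\xi d^{p_\xi}$. The limit depends only on a tail of the sequence, and it commutes with $p\mapsto p|\gamma$ for $\gamma\in d$.
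\end{lemma}

\begin{proof}
For $\alpha\in d$, let $c_\alpha$ be the union of the ladders at $\alpha$. Suppose $\beta\notin d$ is a limit point of $d$, and let $\alpha=\min(d\setminus\beta)$. By (C2), $c_\alpha$ is unbounded in $\beta$. Give $\beta$ the ladder $c_\alpha$, and give $\alpha$ the ladder $c_\alpha\cup\{\beta\}$. We say that $\beta$ is \emph{born under} $\alpha$. Every other $\alpha\in d$ gets the ladder $c_\alpha$.

A limit point of $c_\alpha$ below $\alpha$ is either born under $\alpha$ or a limit point of some $c^{p_\xi}_\alpha$. This gives (C2) and (C3), and the other assertions follow from the definition.
\end{proof}

We will verify the chain condition in the following form. Call a poset \emph{regressive} if to each condition $p$ and each $\eta\in\kappa^+\cap\cof(\kappa)$ one can assign $h_\eta(p)\in\eta\times\kappa$ and $\tau_\eta(p)<\kappa^+$, so that $p$ and $p'$ are compatible whenever $h_\eta(p)=h_{\eta'}(p')$ and $\tau_\eta(p)<\eta'$.

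\begin{lemma}\label{cc}
Regressive posets are absolutely $\kappa^+$-c.c. If $\bbC$ has a dense subset of size at most $\kappa$, keeps $\kappa$ regular, and forces that $\dot\bbP$ is regressive, then $\bbC*\dot\bbP$ is regressive.
\end{lemma}

\begin{proof}
An outer model in which $\kappa$ and $\kappa^+$ are regular has the same set $\kappa^+\cap\cof(\kappa)$. Given conditions $\la p_\eta:\eta<\kappa^+\ra$ there, Fodor's Lemma makes $h_\eta(p_\eta)$ constant on a stationary set, so two of them are compatible.

For the second assertion, given $(a,\dot p)$ and $\eta$, choose $a'\leq a$ in the dense set deciding $\dot h_\eta(\dot p)$ and $\dot\tau_\eta(\dot p)$. Use the decided values, coding $a'$ into the second coordinate of $h_\eta$.
\end{proof}

Our substitute for $\kappa^{<\kappa}=\kappa$ is a prediction principle. Say that $g:\nu\to\kappa$ \emph{predicts} $F:{}^{<\nu}\kappa\to\kappa$ if $g(\xi)=F(g\rest\xi)$ for unboundedly many $\xi<\nu$. Let $\Pred(\kappa)$ assert that there is $X\subseteq{}^{<\kappa}\kappa$ of size at most $\kappa$ with the following property: for every regular $\rho<\kappa$, there is a regular $\nu\in[\rho,\kappa)$ such that each $F:{}^{<\nu}\kappa\to\kappa$ is predicted by a member of $X$. When $\kappa$ is the successor of a regular $\nu$, only that $\nu$ matters.

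\begin{lemma}\label{col}
Suppose $\theta<\kappa$ is regular and $|\alpha|^{<\theta}<\kappa$ for all $\alpha<\kappa$. Then $\Col(\theta,{<}\kappa)$ is $\theta$-closed, $\kappa$-c.c., and of size $\kappa$. It forces $\kappa=\theta^+$, $\theta^{<\theta}=\theta$, and $\Pred(\kappa)$.
\end{lemma}

\begin{proof}
Only $\Pred(\kappa)$ needs proof. Let $X$ consist of the generic functions $g_\alpha:\theta\to\alpha$. Given a name $\dot F$, choose for each $s\in{}^{<\theta}\kappa$ a maximal antichain deciding $\dot F(s)$. There is $\alpha<\kappa$ of cofinality $\theta$ such that for all $s\in{}^{<\theta}\alpha$, this antichain lies in $\Col(\theta,{<}\alpha)$ and the decided values are below $\alpha$. Since $g_\alpha$ is generic over the extension by $\Col(\theta,{<}\alpha)$, it predicts $F$.
\end{proof}

The next lemma explains why $\omega_1$ is exceptional. The argument is well known; compare \cite{baumgartner}.

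\begin{lemma}\label{thin}
Suppose $\kappa>\omega_1$. Let $T$ be the set of $x\in\p_\kappa(\kappa^+)$ such that $x\cap\kappa\in\kappa$, $x$ is closed under suprema of countable subsets, and $x\cap\alpha=e_\alpha[x\cap\kappa]$ for all nonzero $\alpha\in x$. Then $T$ is thin and stationary.
\end{lemma}

\begin{proof}
Let $M$ be the union of an $\in$-chain $\la M_\xi:\xi<\omega_1\ra$ of elementary submodels of $H(\chi)$ of size ${<}\kappa$, with $\vec e\in M_\xi$ and $M_\xi\cap\kappa\in\kappa$. The closure of $M_\xi\cap\kappa^+$ is contained in $M_{\xi+1}$, so $M\cap\kappa^+\in T$. Hence $T$ is stationary.

Now let $x\in T$, $\gamma<\kappa^+$, $i=x\cap\kappa$, and $\beta=\sup(x\cap\gamma)>0$. If $\beta\in x$, then $x\cap\gamma$ is $e_\beta[i]$ or $e_\beta[i]\cup\{\beta\}$. Otherwise $\cf(\beta)>\omega$. Then any $x'\in T$ with the same $i$ and $\beta$ meets $x$ unboundedly below $\beta$, so $x'\cap\beta=x\cap\beta$. Thus there are at most $\kappa$ possibilities for $x\cap\gamma$.
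\end{proof}

Finally, a \emph{list} is a pair $(L,k)$ such that $L\prec H(\kappa^{++})$, $\kappa+1\subseteq L$, $k:\kappa\to L$ is onto, and $k\rest i\in L$ for all $i<\kappa$. Every element of $H(\kappa^{++})$ belongs to some list: build a chain of $\kappa$ small models, enumerate them as you go, and put each partial enumeration into the next model. Any element of $L$ of size at most $\kappa$ is a subset of $L$.

\section{The first forcing and its properties}

Assume that $\kappa=\nu^+$, that $\nu^{<\nu}=\nu$, and that $X$ witnesses $\Pred(\kappa)$. If $\nu>\omega$, let $T$ be as in Lemma~\ref{thin}. If $\nu=\omega$, assume that $T\subseteq\p_\kappa(\kappa^+)$ is thin and stationary. In both cases:
\begin{itemize}
\item[$(*)$] Every element of $H(\chi)$ belongs to some $M\prec H(\chi)$ such that $|M|=\nu\subseteq M$, ${}^{<\nu}M\subseteq M$, and $M\cap\kappa^+\in T$.
\end{itemize}

Recursively choose lists $(L_\gamma,k_\gamma)$ for $\gamma<\kappa^+$ such that $\gamma$, $T$, $X$, and $\la(L_\beta,k_\beta):\beta<\gamma\ra$ belong to $L_\gamma$. The $L_\gamma$ increase, $X\subseteq L_\gamma$, and $x\cap\gamma\in L_\gamma$ for all $x\in T$. Since $\kappa^{<\nu}=\kappa$, we have ${}^{<\nu}\kappa\subseteq L_\gamma$. Composing with initial segments of $k_\gamma$ shows that $L_\gamma$ is closed under ${<}\nu$-sequences. Define
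$$\bbP=\{p\in\bbQ: p|\gamma\in L_\gamma\text{ for all }\gamma<\kappa^+\}.$$
It suffices to check this requirement for $\gamma\in d^p$. Clearly $\bbP$ is closed under restriction, raising, and $\oplus$, and at most $\kappa$ conditions have any given top. The set $E_\beta=\{p\in\bbP:\beta\in d^p\}$ is dense: if $\beta\notin d^p$, raise $p|\beta$ to $\beta$, and then apply $\oplus$ if $\beta<\tp(p)$.

\begin{lemma}\label{basic}
$\bbP$ is closed under limits of length less than $\nu$. It is $\nu$-strategically closed and regressive.
\end{lemma}

\begin{proof}
Let $p$ be the limit of $\la p_\xi:\xi<\lambda\ra$, where $\lambda<\nu$, and let $\gamma\in d^p$. If $\gamma$ is in some $d^{p_\xi}$, then $p|\gamma$ is computed from the conditions $p_\xi|\gamma$. If $\gamma$ is born under $\alpha$, we also need the ladders $c^{p_\xi}_\alpha$, which are stems of the $p_\xi|\gamma$. All of these lie in $L_\gamma$, so $p|\gamma\in L_\gamma$.

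For strategic closure, Player II raises the top at each of her successor moves. At each limit round she makes the new top the supremum of the earlier tops, with the set of earlier tops as its ladder. To see that this is possible at a limit $\lambda<\nu$, take $\alpha$ above that supremum. By induction, $\{\tp(p_\zeta):\zeta\leq\xi\}$ is a stem of $p_\xi$. Raise each $p_\xi$ to $\alpha$ with this stem, take the limit, and remove $\alpha$.

Finally, let $\tau_\eta(p)=\tp(p)$, and let $h_\eta(p)=(\gamma,\ell)$, where $\gamma=\max(d^p\cap\eta)$ and $k_\gamma(\ell)=p|\gamma$. If $h_\eta(p)=h_{\eta'}(p')$ and $\tp(p)<\eta'$, then either $p\leq p'$, or $p\oplus p'$ is defined.
\end{proof}

\begin{lemma}\label{dist}
$\bbP$ adds no $\nu$-sequences of ordinals.
\end{lemma}

\begin{proof}
Let $p\in\bbP$, and let $D_\zeta$ be dense open for $\zeta<\nu$. Choose $\delta>\tp(p)$ of cofinality $\kappa$ such that each condition with top below $\delta$ has an extension in each $D_\zeta$ with top below $\delta$. Using $\oplus$, we see that the sets $D_\zeta$, and the sets $E_\beta$ for $\beta\leq\delta$, are dense among the conditions with top $\delta$. Let $p_0$ be $p$ raised to $\delta$.

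Take $M$ as in $(*)$ containing $p_0$, $\vec D$, and the sequence of lists. Let $i=M\cap\kappa$ and $x=M\cap(\delta+1)$. Let $\la\alpha_\epsilon:\epsilon<\epsilon^*\ra$ enumerate $x$ in increasing order. Fix in $L_0$ an injection $t:\epsilon^*\to\nu$ and an enumeration $\la u_\ell:\ell<\kappa\ra$ of the partial functions from $\kappa$ to $\kappa\times\kappa$ of size ${<}\nu$.

For $r\in\bbP$ and $\alpha\in d^r$, the \emph{body of $r$ at $\alpha$} is
$$B_\alpha(r)=(r\rest(d^r\cap\alpha),\,c^r_\alpha).$$
It belongs to $L_\beta$, where $\beta=\sup(d^r\cap\alpha)$. Say that a partial function $u$ \emph{proposes} the object $k_{\alpha_{\epsilon'}}(\ell)$ at $\alpha_\epsilon$ if
$$u(\epsilon)=(\epsilon',\ell),\qquad \ell<i,\qquad \alpha_{\epsilon'}\leq\sup(x\cap\alpha_\epsilon).$$
Everything proposed is in $M$.

To each $g:\nu\to\kappa$ we associate a descending sequence $\la p_\xi:\xi\leq\nu\ra$ in $\bbQ$ with top $\delta$. At limit stages, take limits. Given $p_\xi$, call $\alpha_\epsilon$ \emph{active} if $t(\epsilon)<\xi$ and $\alpha_\epsilon\in d^{p_\xi}$. Fewer than $\nu$ ordinals are active. Call an active $\alpha$ \emph{accepted} if there is $q_\alpha\in\bbP$ with top $\alpha$ such that $q_\alpha\leq p_\xi|\alpha$, and $u_{g(\xi)}$ proposes $B_\beta(q_\alpha)$ at every active $\beta\leq\alpha$.

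This $q_\alpha$ is unique. The accepted ordinals form an initial segment $A$ of the active ones, and $q_\alpha|\beta=q_\beta$ for $\beta<\alpha$ in $A$. Let $p_{\xi+1}$ consist of $\bigcup_{\alpha\in A}q_\alpha$ and the part of $p_\xi$ strictly above all members of $A$. Since $A$ is a subset of the closed set $d^{p_\xi}$, this is a condition in $\bbQ$ below $p_\xi$.

Note that $p_\xi$ depends only on $g\rest\xi$. By Lemma~\ref{basic} and the closure of $M$ and the $L_\gamma$, we have $p_\xi\in\bbP\cap M$ for all $\xi<\nu$. In particular, $d^{p_\xi}\subseteq x$.

\begin{claim}
For some $g\in X$, the sequence $\la p_\xi:\xi<\nu\ra$ meets every $D_\zeta$, and every $E_\beta$ with $\beta\in x$.
\end{claim}

\begin{proof}
Arrange these sets in ordertype $\nu$. Given $s\in{}^\xi\kappa$ with $\xi<\nu$, compute $p_\xi$ from $s$, and consider the first set that does not contain it, if there is one. Choose $r\leq p_\xi$ in that set and in $M$, with top $\delta$. For active $\alpha$, the ordinal $\beta=\sup(d^r\cap\alpha)$ is in $x$ and is at most $\sup(x\cap\alpha)$. Also $B_\alpha(r)\in M\cap L_\beta=k_\beta[i]$. So we may choose $F(s)$ such that $u_{F(s)}$ proposes $B_\alpha(r)$ at every active $\alpha$.

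Let $g\in X$ predict $F$. Once $\delta$ is active, $g(\xi)=F(g\rest\xi)$ implies that $p_{\xi+1}$ is the chosen $r$. This happens $\nu$ times, so all the sets are met.
\end{proof}

Fix such a $g$. The domain of $p_\nu$ is the closure of $x$, and it remains to show that $p_\nu\in\bbP$. Let $\gamma\in d^{p_\nu}$ and $\alpha=\min(x\setminus\gamma)$. Choose $\xi_0$ at which $\alpha$ is active. For $\xi_0\leq\xi<\nu$, let $p'_\xi$ be $p_\xi|\alpha$ with its top $\alpha$ replaced by $\gamma$. Then $p_\nu|\gamma$ is the limit of the $p'_\xi$, so it is enough to show that this sequence is in $L_\gamma$.

The step from $p_\xi|\alpha$ to $p_{\xi+1}|\alpha$ depends only on the proposals at active ordinals $\leq\alpha$. As $\sup(x\cap\alpha)\leq\gamma$, these have the form $k_\beta(\ell)$ with $\beta\leq\gamma$ and $\ell<i$. They lie in $L_\gamma$, so membership of the proposed conditions in $\bbP$ can be checked using $\la L_\beta:\beta<\gamma\ra$. If $\alpha\neq\gamma$, then $M$ is disjoint from $[\gamma,\alpha)$. Since proposals are in $M$, replacing $\alpha$ by $\gamma$ does not affect acceptance. Therefore $\la p'_\xi:\xi_0\leq\xi<\nu\ra$ is definable from
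$$p'_{\xi_0},\quad \xi_0,\quad g,\quad t,\quad \vec u,\quad x\cap(\gamma+1),\quad \la k_\beta\rest i:\beta\leq\gamma\ra,\quad \la L_\beta:\beta<\gamma\ra.$$
All of these parameters are in $L_\gamma$.
\end{proof}

Thus $\bbP$ preserves cofinalities and forces $\square_\kappa$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\theta$ be as in the statement; $\theta=\omega$ is always allowed. Force with $\Col(\theta,{<}\kappa)$. There is a thin stationary set in the ground model, by Lemma~\ref{thin} or by hypothesis, and it stays stationary by the $\kappa$-c.c. By Lemma~\ref{col}, the assumptions of this section now hold with $\nu=\theta$. By Lemmas~\ref{cc}, \ref{basic}, and~\ref{dist}, $\Col(\theta,{<}\kappa)*\dot\bbP$ is as required.
\end{proof}

For the converse, we note that $\square^*_\kappa$ yields partial functions $f_\alpha$ from $\kappa$ onto $\alpha$, for $\alpha<\kappa^+$, such that
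\begin{equation}\label{few}
|\{f_\alpha\cap(\kappa\times\gamma):\alpha<\kappa^+\}|\leq\kappa\quad\text{for all }\gamma<\kappa^+. \tag{$\dagger$}
\end{equation}
Indeed, take a $\kappa^+$-tree with a map $s$ into $\kappa$ that is injective on chains. Pick a node $v_\alpha$ on each level $\alpha$, and let $f_\alpha(s(v_\alpha\rest\beta))=\beta$ for $\beta<\alpha$.

\begin{proof}[Proof of Theorem~\ref{omega1}]
It remains to show that (3) implies (1). Write $\kappa=\omega_1$, take a poset as in (3), and let $\la\dot f_\alpha:\alpha<\kappa^+\ra$ be forced to satisfy \eqref{few}. In the ground model, let $T$ be the set of $x\in\p_\kappa(\kappa^+)$ that some condition forces to equal $\dot f_\alpha[i]$, for some $\alpha<\kappa^+$ and $i<\kappa$.

For each $\gamma$, take a name for an enumeration of the sets $\dot f_\alpha[i]\cap\gamma$ in length $\kappa$. By the $\kappa^+$-c.c., each entry has at most $\kappa$ possible values in the ground model. So $T$ is thin.

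Given a club $C\subseteq\p_\kappa(\kappa^+)$, there is a continuous increasing chain $\la x_i:i<\kappa\ra$ in $C$ whose union is an ordinal $\alpha$. Since $\kappa$ is regular and uncountable in the extension, $x_i=f_\alpha[i]$ holds there for some $i$. So $T$ meets $C$.
\end{proof}

\section{The second forcing and its properties}

Lemma~\ref{dist} used models closed under short sequences. To do without them, we now restrict the ways in which a condition may be extended.

Let $\kappa$ again be any regular uncountable cardinal. Given partial functions $f_\alpha$ from $\kappa$ onto $\alpha$ for $\alpha<\kappa^+$, let $S$ be the set of $\eta\in\kappa^+\cap\cof(\kappa)$ such that for every $i<\kappa$, there are unboundedly many $\alpha<\eta$ of cofinality $\kappa$ with $f_\alpha\rest i=f_\eta\rest i$.

\begin{lemma}\label{frames}
If $\vec f$ satisfies \eqref{few}, then $S$ is stationary. If $I[\kappa^+]$ contains a stationary subset of $\kappa^+\cap\cof(\kappa)$, then $\vec f$ can be chosen so that $S$ is stationary.
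\end{lemma}

\begin{proof}
In both cases we find a stationary $S_0\subseteq\kappa^+\cap\cof(\kappa)$ and sets $Y_\gamma$ of size at most $\kappa$ such that $f_\eta\rest i\in\bigcup_{\gamma<\eta}Y_\gamma$ whenever $\eta\in S_0$ and $i<\kappa$. Under \eqref{few} this is immediate, as $f_\eta[i]$ is bounded in $\eta$.

In the second case, we have a stationary $S_0$ and a sequence $\la a_\gamma:\gamma<\kappa^+\ra$ such that each $\eta\in S_0$ has a cofinal subset $A_\eta$ of ordertype $\kappa$ whose proper initial segments are in $\{a_\gamma:\gamma<\eta\}$. Let $f_\eta$ send the G\"odel code of $(\xi,\ell)$ to $e_{\beta+1}(\ell)$, where $\beta$ is the $\xi$-th element of $A_\eta$. Then $f_\eta\rest i$ is determined by $i$ and some $a_\gamma$ with $\gamma<\eta$.

Suppose $S_0\setminus S$ is stationary. By Fodor's Lemma, it contains $\eta<\eta'$ with the same counterexample $i$, the same restriction $f_\eta\rest i$, and the same bound below $\eta$ on the relevant ordinals $\alpha$. But $\eta$ is itself such an $\alpha$ for $\eta'$, a contradiction.
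\end{proof}

\begin{prop}\label{step}
Suppose $\Pred(\kappa)$ holds and $S$ is stationary. Then there is a cofinality-preserving poset $\bbR$ of size $\kappa^+$ that adds no ${<}\kappa$-sequences and forces $\square_\kappa$ and $\Pred(\kappa^+)$. If $\vec f$ satisfies \eqref{few}, then $\bbR$ is regressive.
\end{prop}

In particular, $\Pred(\kappa)$ and $\square^*_\kappa$ suffice to add $\square_\kappa$ by an absolutely $\kappa^+$-c.c.\ poset that adds no ${<}\kappa$-sequences. Both principles follow from $\kappa^{<\kappa}=\kappa$.

To define $\bbR$, fix a witness $X$ to $\Pred(\kappa)$ and a list $(L,k)$ with $X\in L$. Members of $L$ are called \emph{standard}. An ordinal is \emph{open} if it is a successor or has cofinality $\kappa$. We only consider $p\in\bbQ$ in which every nonzero point of $d^p$ is either open or a limit point of $d^p$; it cannot be both.

A \emph{labelled condition} is such a $p$ together with a standard set $I$ of fewer than $\kappa$ \emph{labels} and a partial function $a$ from $I$ onto $d^p$. The function $a$ need not be standard. We call $(p,I,a)$ and $(p,I',a')$ \emph{equivalent} if $a=a'\circ j$ and $a'=a\circ j'$ for some standard partial functions $j,j'$.

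A \emph{description} consists of a finite set $y$ of labels and possibly one more label $m$. Let $w$ be open, and either in $d^p$ or above $\tp(p)$. Let $z$ consist of $\max(d^p\cap w)$ and the points of $a[y]\cap w$. The stem \emph{described at $w$} is $c^p_\beta\cup\{\beta\}\cup(z\setminus\beta)$ if $m$ labels a limit point $\beta<w$ of $d^p$, and it is $z$ otherwise. Every stem with maximum $\max(d^p\cap w)$ can be described at $w$.

There are two kinds of instructions.
\begin{itemize}
\item A \emph{raising} consists of an open ordinal $\alpha>\tp(p)$ and a description. It raises $p$ to $\alpha$, with the stem described at $\alpha$.
\item An \emph{insertion} consists of a label $n$, an index $\ell<\kappa$, and a description. Suppose $n$ labels an open point $w$, and $\alpha=f_w(\ell)$ is defined, open, and above $\max(d^p\cap w)$. Then $\alpha$ is added to the domain and to the ladder at $w$, and its own ladder is the stem described at $w$. We say that $\alpha$ is \emph{born under} $w$. In all other cases $p$ is unchanged. We also allow an \emph{idle} insertion, which never changes $p$.
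\end{itemize}
Each instruction creates one new label, namely the current label set $I$ itself. It labels the new point if there is one.

A \emph{program} is a standard sequence of insertions of length ${<}\kappa$. We run it by carrying out the insertions in turn and taking limits at limit stages. At a limit stage, let $I'$ be the union of the earlier label sets. For each $n\in I'$ we create the label $(I',n)$. It labels the point born under $a(n)$ at this stage, if there is one. Running the concatenation of two programs is the same as running one and then the other.

A \emph{script} is a finite sequence of programs and raisings. For labelled conditions, put $q\leq p$ if some script takes $p$ to a labelled condition equivalent to $q$.

We often \emph{translate} a script for $(p,I,a)$ into a script for $(p',I',a')$ along a standard partial function $j$ from $I$ to $I'$. This means replacing each label $n$ by $j(n)$, and extending $j$ as we go so that labels created at the same place in the two runs correspond. If a label has no image, or does not yet exist when it is mentioned, we delete it from descriptions and make any insertion addressed to it idle. Translation involves only the labels and never the points they label. So by elementarity it turns programs into programs. Translating along an equivalence gives equivalent results, and hence $\leq$ is transitive.

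Let $\bbR$ be the set of labelled conditions below the trivial one, which has domain $\{0\}$ and a single label. Let $\bbR_\eta=\{p\in\bbR:\tp(p)<\eta\}$. A script has only finitely many raisings, so $|\bbR_\eta|\leq\kappa$ for $\eta<\kappa^+$.

When an open $\eta\in d^q$ is understood, let $q^-$ be the part of $q$ strictly below $\eta$. It has the same label set as $q$, but the labels of points $\geq\eta$ now label nothing. The finite chain in the next proof plays the role of a walk in Todor\v{c}evi\'c's sense.

\begin{lemma}\label{split}
Let $q\in\bbR$, and let $\eta\in d^q$ be open.
\begin{enumerate}[(1)]
\item There is a standard set $J$ that contains all labels of points below $\eta$ and no labels of points $\geq\eta$.
\item If $r\leq q^-$ and $\tp(r)<\eta$, then $r\oplus q\leq r$, where $r\oplus q$ carries the disjoint union of the two labellings. In particular, $q\leq q^-$.
\item Assume \eqref{few} and fix $\gamma<\kappa^+$. As $q$ and $\eta$ vary, there are at most $\kappa$ possibilities, up to equivalence, for $q^-$ with top $\gamma$.
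\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $q$ is the result of running a script $\sigma$ on the trivial condition. Then each point has exactly one label. Tracing births backwards, we find a finite chain $\eta=w_0<\dots<w_m$ such that $w_t$ is inserted under $w_{t+1}$ for $t<m$, and $w_m$ comes from a raising. Let $n_t$ be the label of $w_t$.

A point born under $w$ lies above all points below $w$ that exist at the time. Applying this to $w_{t-1},\dots,w_0$ in turn, we see that every point below $w_t$ that exists when $w_t$ appears is below $\eta$. Hence:
\begin{itemize}
\item[$(**)$] Before $w_m$ appears, all points are below $\eta$. At any later stage, the least point $\geq\eta$ is the most recently added $w_t$.
\end{itemize}

Say that $n$ is the \emph{parent} of the labels created by insertions addressed to $n$, and of the limit labels $(I',n)$. By recursion, call a label \emph{high} if one of the following holds:
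\begin{itemize}
\item it is one of the $n_t$, or it is created by a raising after $n_m$;
\item its parent is $n_{t+1}$ and it is created after $n_t$, for some $t<m$;
\item its parent is an earlier high label other than $n_0,\dots,n_m$.
\end{itemize}
The other labels are \emph{low}. The set $J$ of low labels is standard, since it is defined from the $n_t$ and from $\sigma$ with the ordinals of its raisings omitted. By $(**)$ and induction, a point is below $\eta$ exactly when its label is low. This proves (1).

For (2), begin by raising $r$ to $w_0,\dots,w_m$ in turn. Use the stem $c^q_\eta\cup\{\tp(r)\}$ at $w_0$, and the stem $c^q_{w_{t+1}}\cap(w_t+1)$ at $w_{t+1}$. The latter is available because $c^q_{w_{t+1}}\cap w_t$ is a stem of $q^-$, by $(**)$.

Now run $\sigma$ again, keeping the instructions that create high labels other than the $n_t$ and making the rest idle. Translate each $n_t$ to the new label of $w_t$. Translate the low labels to labels of the same points in $r$; there is a standard map doing so because $r\leq q^-$. As always, mentions of labels that did not yet exist in the original run are deleted.

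We check by induction that the same high points are produced, with the same ladders. A kept insertion under $w$ sees the same ladder at $w$ and the same largest point below $w$, which is a high point. Its description refers to the same points, and ladders at limit points never change. The same applies to a kept raising. At a limit stage, a point is born under $w$ exactly when the ladder at $w$ has grown cofinally often. So the high limit labels get the same points as before, and no other points are born. The result is equivalent to $r\oplus q$. For the last assertion of (2), note that $q^-\oplus q$ is equivalent to $q$ by (1).

For (3), consider the following data: $\sigma$ with the ordinals of its raisings omitted; the labels $n_t$; the finitely many ordinals $\leq\gamma$ used in raisings before $w_m$; and the functions $f_{w_t}\cap(\kappa\times(\gamma+1))$. There are at most $\kappa$ possibilities for these. They determine, stage by stage, the low points with their labels and ladders, as well as the ladder at the least point $\geq\eta$. Indeed, by $(**)$ all the descriptions involved are evaluated using low points only. An insertion under $w_t$ that creates a low label succeeds exactly when $f_{w_t}(\ell)$ is defined, at most $\gamma$, open, and above all the current low points. So the data determine $q^-$.
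\end{proof}

\begin{lemma}\label{amalg}
Suppose $q\in\bbR$, $\eta\in d^q$ is open, $r\leq q^-$, and $\alpha$ is open with $\tp(r)<\alpha<\eta$. Then some program takes $q$ to a condition $q'\leq r$ with $c^{q'}_\eta=c^q_\eta\cup\{\alpha\}$.
\end{lemma}

\begin{proof}
First insert $\alpha$ under $\eta$. Then follow a script leading from $q^-$ to $r$, translated along the identity on the set $J$ of Lemma~\ref{split}(1). Replace each of its finitely many raisings by an insertion of the same ordinal under $\alpha$, with the same description. This is a program. Its result $q'$ is equivalent to $r^+\oplus q$, where $r^+$ is $r$ raised to $\alpha$ with a finite stem. By Lemma~\ref{split}(2), $q'\leq r^+\leq r$.
\end{proof}

For $p\in\bbR_\eta$ and $\eta$ open, write $p^\eta$ for $p$ raised to $\eta$.

\begin{lemma}\label{reduce}
Suppose $\eta\in S$, $p\in\bbR_\eta$, and $q\leq p^\eta$. Then there is $r\in\bbR_\eta$ such that $r\leq q^-$ and the ladder at $\tp(r)$ is $c^q_\eta$.
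\end{lemma}

\begin{proof}
Once $\eta$ is in the domain, nothing that happens above $\eta$ affects the part up to $\eta$. So by making the raisings idle in a script from $p^\eta$ to $q$, we get a program $s$ taking $p^\eta$ to $q|\eta$, up to equivalence. Let $i<\kappa$ bound the indices in $s$. Choose $\alpha\in(\tp(p),\eta)$ of cofinality $\kappa$ with $f_\alpha\rest i=f_\eta\rest i$, and let $r$ be the result of running $s$ on $p^\alpha$.

The two runs are the same, except that $\alpha$ takes the place of $\eta$. Here we use $\cf(\alpha)=\kappa$ to see that points born at limit stages stay below $\alpha$. Thus $r$ is equivalent to $q^-$ raised to $\alpha$ with stem $c^q_\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Given $p\in\bbR$ and at most $\kappa$ dense open sets $D_\zeta$, we can choose $\eta\in S$ such that $p\in\bbR_\eta$ and each $D_\zeta\cap\bbR_\eta$ is dense in $\bbR_\eta$. By Lemmas~\ref{reduce} and~\ref{amalg}:
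\begin{itemize}
\item[$(\ddagger)$] For every $q\leq p^\eta$ and every $\zeta$, some program takes $q$ below a member of $D_\zeta\cap\bbR_\eta$.
\end{itemize}
In particular, each $D_\zeta$ has a subset of size at most $\kappa$ that is predense below $p^\eta$. So $\kappa^+$ remains regular.

Next, suppose there are $\nu$ dense sets, where $\nu$ is one of the regular cardinals given by $\Pred(\kappa)$. For standard $s\in{}^{\leq\nu}\kappa$, concatenate those $k(s(\xi))$ that are programs. The result is again a program, because $s$ is bounded and the initial segments of $k$ are standard. Let $q_s$ be the result of running it on $p^\eta$.

For standard $s$ of length ${<}\nu$, use $(\ddagger)$ to choose $F(s)$ such that $k(F(s))$ is a program taking $q_s$ into the first $D_\zeta$ that does not contain it, if there is one. Define $F$ arbitrarily elsewhere. Let $g\in X$ predict $F$. Then $g$ and its initial segments are standard, and $q_g\leq q_{g\rest\xi}$ for all $\xi<\nu$. So $q_g$ is in every $D_\zeta$. The least length of a new sequence of ordinals is regular, so $\bbR$ adds no ${<}\kappa$-sequences. As $|\bbR|=\kappa^+$, all cofinalities are preserved.

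Any open ordinal can be put into the domain by one instruction. By distributivity and (C1), so can any limit ordinal of cofinality ${<}\kappa$ after a suitable extension. Hence $\bbR$ adds a $\square_\kappa$-sequence $\vec C$.

For $\Pred(\kappa^+)$, fix $\varphi:\kappa^+\to\kappa^+$ that takes each value at unboundedly many successor ordinals. For $c\subseteq\kappa^+$, let $\varphi_c$ be the composition of $\varphi$ with the increasing enumeration of $c$. We claim that $\{\varphi_{C_\eta}:\cf(\eta)=\kappa\}$ is a witness.

Let $p\in\bbR$, and let $\dot F$ name a function from ${}^{<\kappa}(\kappa^+)$ to $\kappa^+$. For each $r\in\bbR$, choose $r'\leq r$ deciding $\dot F(\varphi_c)$, where $c$ is the ladder at $\tp(r)$. Choose a successor $\beta_r>\tp(r')$ such that $\varphi(\beta_r)$ is the decided value. Take $\eta\in S$ such that $p\in\bbR_\eta$ and $\beta_r<\eta$ for all $r\in\bbR_\eta$. Given $q\leq p^\eta$, let $r$ be as in Lemma~\ref{reduce}, and apply Lemma~\ref{amalg} to $r'$ and $\beta_r$. The resulting extension of $q$ forces
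$$\varphi_{C_\eta}(\xi)=\dot F(\varphi_{C_\eta}\rest\xi),\quad\text{where }\xi=\ot(c^q_\eta).$$
Since $C_\eta$ has ordertype $\kappa$, we could first have made $\xi$ as large as we like. So $p^\eta$ forces that $\varphi_{C_\eta}$ predicts $\dot F$.

Finally, assume \eqref{few}. Given $p$ and $\eta$, choose $q\leq p$ with $\eta\in d^q$. Let $\tau_\eta(p)=\tp(q)$. By Lemma~\ref{split}(3), we can let $h_\eta(p)\in\eta\times\kappa$ record $\tp(q^-)$ and the equivalence class of $q^-$. Suppose $h_\eta(p)=h_{\eta'}(p')$ and $\tp(q)<\eta'$, and let $q'$ be the condition chosen for $p'$ and $\eta'$. By Lemma~\ref{split}(2), $q\leq(q')^-$. By Lemma~\ref{amalg}, $q$ and $q'$ are compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
For $1\leq m\leq n$, we build a cofinality-preserving poset $\bbC_m$ that has a dense subset of size $\theta^{+m}$ and forces $\Pred(\theta^{+m})$. By Lemma~\ref{col}, we may take $\bbC_1=\Col(\theta,{<}\theta^+)$.

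Let $m<n$ and $\mu=\theta^{+m}$. The poset $\bbC_m$ preserves stationary subsets of $\mu^+$, so the assumption on $I[\mu^+]$ holds in its extension. Lemma~\ref{frames} and Proposition~\ref{step} then apply there at $\mu$. Let $\bbC_{m+1}=\bbC_m*\dot\bbR$. This also forces $\square_\mu$.

A special $\kappa^+$-Aronszajn tree is still one after forcing with $\bbC_n$. So we may apply Proposition~\ref{step} at $\kappa$, with a sequence satisfying \eqref{few}. By Lemma~\ref{cc}, the resulting poset $\bbC_n*\dot\bbR$ is regressive. No step adds ${<}\theta$-sequences or changes cofinalities, so the earlier squares persist.
\end{proof}

\section{Applications to generic large cardinals}

We derive Corollary~\ref{glc} by Eskew's argument \cite[Section 3]{eskew}, with regressive posets in place of layered ones. It rests on the following case of the Duality Theorem \cite{duality}.

\begin{theorem*}[Foreman]
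Let $I$ be a $\kappa^+$-complete precipitous ideal on $Z$, with generic embedding $j$. Let $\bbP$ be $\kappa^+$-c.c., and let $\bar I$ name the ideal that $I$ generates after forcing with $\bbP$. Then $\bbP*\p(Z)/\bar I$ and $\p(Z)/I*j(\bbP)$ have isomorphic Boolean completions.
\end{theorem*}

Let $\bbP$ now be either of the posets from Theorems~\ref{main} and~\ref{second}. Both are regressive. Let $I$ be an ideal on $Z$ as in (a) or (b), and put $\lambda=\kappa^+$ in case (a). Let $G\subseteq\p(Z)/I$ be generic, with ultrapower $j:V\to M$. By saturation, $M$ is well-founded and closed under $\kappa$-sequences in $V[G]$, the critical point is $\kappa^+$, and $j(\kappa^+)=(\lambda^+)^V$; see \cite{handbook}.

Thus $V[G]$ is an outer model of $M$ in which $\kappa$ and $j(\kappa^+)$ are regular. Since $j(\bbP)$ is regressive in $M$, Lemma~\ref{cc} shows that it is $(\lambda^+)^V$-c.c.\ in $V[G]$. So $\p(Z)/I*j(\bbP)$ is $\lambda^+$-c.c. By duality, $\bar I$ is forced to be $\lambda^+$-saturated. Completeness, normality, and fineness pass from $I$ to $\bar I$, since $\bbP$ is $\kappa^+$-c.c.

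For (c), we use the folklore fact, recalled in \cite[Section 3]{eskew}, that every $\kappa^+$-c.c.\ poset preserves $(\lambda_1,\lambda_0)\twoheadrightarrow(\kappa^+,\kappa)$.

\end{document}
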